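\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4wide,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{ex}[theorem]{Example}
\newenvironment{example}{\begin{ex}\em}{\end{ex}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title{Linear Convergence of Primal and Dual Benson Algorithms
for Convex Vector Optimization Problems}
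\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The primal and dual Benson algorithms of L\"ohne, Rudloff and Ulus solve a convex vector optimization problem (CVOP) by cutting off vertices of a polyhedron. We prove that both algorithms converge linearly and terminate if all vertices are treated in each round. For $q$ objectives, the excess of the error over the tolerance $\epsilon$ decays like $\exp(-k/(32(q+1)))$ in the number $k$ of rounds. No smoothness or curvature is assumed. The factor $1/q$ in the exponent is optimal, so the worst-case number of rounds is $\Theta(q\log(1/\epsilon))$ as $\epsilon\to0$. Previous bounds for three or more objectives were polynomial in $1/\epsilon$. As a consequence, multiple objective linear programs are solved exactly in a number of rounds that is polynomial in the input size, even if $q$ is part of the input.

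\medskip\noindent
{\bf Keywords:} Vector optimization, multiple objective optimization, Benson's algorithm, outer approximation, rate of convergence, barrier functions.

\medskip\noindent
{\bf MSC 2020 Classification:} 90C29, 90C25, 90C60, 52A27
\end{abstract}

\section{Introduction}

Benson's outer approximation algorithm \cite{benson} and its dual variant \cite{els} are standard methods for linear vector optimization problems (LVOPs). They were carried over to convex problems by Ehrgott, Shao and Sch\"obel \cite{ess} and by L\"ohne, Rudloff and Ulus \cite{lru}. The two algorithms of \cite{lru}, in the variant without `break', work in \emph{rounds}. A round enumerates the vertices of the current outer approximation, solves one scalar problem for each of them, and cuts off every vertex whose error exceeds a tolerance $\epsilon$. The scalar problems of a round are independent of each other, so the number of rounds measures the sequential part of the computation. It was left open in \cite[Section 4.3, Remark 4]{lru} whether the largest error $\epsilon_k$ in round $k$ tends to zero and whether the algorithms are finite. The experiments there suggest much more: for two objectives, dividing $\epsilon$ by ten costs only one or two additional rounds.

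Later work analyzed modified algorithms whose vertices are confined to a compact set. Ararat, Ulus and Umer proved finiteness of a norm-minimizing algorithm \cite{auu1}. Building on Kamenev's theory of adaptive polyhedral approximation \cite{kamenev}, they obtained the rate $O(k^{-2/(q-1)})$ for $q$ objectives and the Euclidean norm \cite{auu2}. Alshahrani extended this rate to $\ell_p$ norms \cite{als1} and to batches of cuts \cite{als2}. The rate is optimal if one cut is added per iteration. The analysis of batches in \cite{als2} also uses only one cut per iteration, and to our knowledge no better rate is known for $q\geq3$ when all cuts are added. Logarithmic bounds are known in special situations. For $q=2$ they come from the geometric decrease of an area, as in the analysis of the chord algorithm \cite{rote,ddy} and of the discrete Newton method \cite{radzik}. Spielman, Teng and \"Ung\"or \cite{stu} obtained such bounds for parallel Delaunay refinement, which corresponds to a quadratic function. These arguments rely on the plane or on the roundness of balls.

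In this paper we determine the worst-case order of the number of rounds in every dimension. More precisely, we
\begin{enumerate}[(i)]
\setlength{\itemsep}{-1mm}
\item prove that both algorithms of \cite{lru} without `break' converge linearly and terminate, with no modification and no additional assumption,
\item construct LVOPs which show that the resulting order $q\log(1/\epsilon)$ is optimal in both $q$ and $\epsilon$,
\item prove linear convergence for arbitrary deep cuts to a compact convex set, which includes the algorithm of \cite{als2} with full batches and any norm,
\item deduce that multiple objective linear programs are solved exactly in polynomially many rounds, although the output can be exponentially large.
\end{enumerate}

The proof follows a vertex backwards in time. To each vertex we assign a potential, which combines its error with the universal barrier \cite{nn,guler} of the set of all valid cuts, in the manner of the method of centers \cite{renegar}. Every vertex with error above $\epsilon$ has a predecessor in the previous round whose potential is larger by an absolute constant. The vertices of the primal algorithm may be arbitrarily far away. We deal with this by maximizing the potential over finitely many subspaces.

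Section~\ref{secprelim} collects two inequalities for convex cones. The algorithms and the main results are stated in Section~\ref{seccvo}. Section~\ref{secconv} proves the upper bounds and their consequences, and Section~\ref{secex} contains the examples that give the lower bound.

\section{Preliminaries}\label{secprelim}

We write $\Int$, $\conv$, $\cone$ and $\spn$ for the interior and the convex, conic and linear hull. Unless stated otherwise, norms and distances are Euclidean and $O(\cdot)$ hides absolute constants. Logarithms are natural.

Let $L$ be a Euclidean space of dimension $\ell\geq1$, let $Q\subseteq L$ be a pointed closed convex cone with nonempty interior, and let $Q^+\subseteq L$ be its dual cone. The \emph{characteristic function} of $Q$ is
\[
\phi_Q(y):=\int_{Q^+}e^{-\xi^Ty}\,d\xi,\qquad y\in\Int Q .
\]
It is smooth, homogeneous of degree $-\ell$, and tends to $+\infty$ at the boundary of $Q$, see \cite[Section I.3]{fk}. For $z\in L$ we set $g_y(z):=-z^T\nabla\log\phi_Q(y)$. This is the mean of $\xi^Tz$ if $\xi$ has the density $e^{-\xi^Ty}/\phi_Q(y)$ on $Q^+$. Homogeneity gives $g_y(y)=\ell$. For $L=\{0\}$ we put $\phi_Q(0):=1$.

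Part (a) of the next statement is a familiar property of self-concordant barriers, compare \cite{nn}. We include a proof to have the exact constant.

\begin{proposition}\label{cones}
Let $y\in\Int Q$ and $t>0$.
\begin{enumerate}[(a)]
\item If $z\in Q$, then $\phi_Q(y+tz)\leq\phi_Q(y)/(1+tg_y(z))\leq\phi_Q(y)$.
\item Let $L$ be a subspace of $\R^d$, let $e\in\R^d\setminus L$, and let $Q'\subseteq L+\R e$ be a pointed closed convex cone containing $Q$ and $e$. Then $y+te$ lies in the interior of $Q'$ relative to $L+\R e$, and
\[
\phi_{Q'}(y+te)\leq\frac{\phi_Q(y)}{t\,\dist(e,L)} .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $z\neq0$ and $g:=g_y(z)>0$. The function $G(s):=\mathbb P(\xi^Tz>s)$ satisfies $G(0)=1$ and $\int_0^\infty G=g$. It is log-concave, being a marginal of a log-concave function \cite{prekopa}. Hence $G(s)-e^{-s/g}$ has integral zero over $[0,\infty)$ and changes sign at most once, from positive to negative. Its integral against the decreasing function $e^{-ts}$ is therefore nonnegative, and
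\[
\frac{\phi_Q(y+tz)}{\phi_Q(y)}=\mathbb E\,e^{-t\xi^Tz}
=1-t\int_0^\infty e^{-ts}G(s)\,ds\leq1-\frac{t}{t+1/g}=\frac1{1+tg}.
\]
(b) The point $y+te$ is interior to $Q+\R_+e\subseteq Q'$, and $(Q')^+\subseteq(Q+\R_+e)^+$. Map $\xi$ to the pair consisting of its orthogonal projection onto $L$ and $\xi^Te$. This map has Jacobian $\dist(e,L)$ and sends $(Q+\R_+e)^+$ onto $Q^+\times\R_+$. Now integrate.
\end{proof}

\section{Convex Vector Optimization}\label{seccvo}

\subsection{Problem Setting and Algorithms}

For $q\geq2$ we consider the problem
\begin{equation}\label{P}\tag{P}
\text{minimize }\Gamma(x)\text{ with respect to }\leq_C\text{ subject to }x\in\X
\end{equation}
under the standing assumptions of \cite[Section 4]{lru}.

\begin{assumption}\label{ass}
The cone $C\subseteq\R^q$ is polyhedral and pointed and has nonempty interior. The set $\X\subseteq\R^n$ is compact and convex with nonempty interior. The function $\Gamma:\X\to\R^q$ is continuous and $C$-convex.
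\end{assumption}

Fix $c\in\Int C$. The set $W:=\{w\in C^+:c^Tw=1\}$ is a polytope with vertices $z^1,\dots,z^J$. Let $p(w):=\min_{x\in\X}w^T\Gamma(x)$ be the optimal value of the weighted sum problem, and let $x^w$ denote an optimal solution. The \emph{upper image} and the \emph{lower image} are
\[
\cP:=\Gamma(\X)+C=\{y:w^Ty\geq p(w)\text{ for all }w\in W\},\qquad
\cD:=\{(w,t)\in W\times\R:t\leq p(w)\}.
\]
Our description of $\cD$ differs from that in \cite{lru} by an affine change of coordinates. For $v\in\R^q$ we have
\begin{equation}\label{zv}
z^v:=\min\{z\in\R:v+zc\in\cP\}=\max_{w\in W}\,(p(w)-w^Tv).
\end{equation}
These are the problems (P$_2(v)$) and (D$_2(v)$) of \cite{lru}. Let $w^v$ be any maximizer in \eqref{zv}, and let $x^v\in\X$ satisfy $\Gamma(x^v)\leq_Cv+z^vc$. The scale of \eqref{P} is described by a number $R>0$ with
\[
|w^T(\Gamma(x)-\Gamma(x'))|\leq R\qquad\text{for all }w\in W,\ x,x'\in\X .
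\]
For $C=\R^q_+$ and $c=(1,\dots,1)^T$, this says that each objective varies by at most $R$.

Let $\epsilon\geq0$. Algorithms 1 and 2 of \cite{lru} without `break' generate the following polyhedra.

\medskip\noindent
{\bf Algorithm 1 (primal).} Start with $\cP_0:=\{y:(z^j)^Ty\geq p(z^j),\ j=1,\dots,J\}$. In round $k=0,1,\dots$, compute the \emph{error} $z^v$ of every vertex $v$ of $\cP_k$, and let $\epsilon_k$ be the largest error. Stop if $\epsilon_k\leq\epsilon$. Otherwise, obtain $\cP_{k+1}$ from $\cP_k$ by adding the \emph{cut} $(w^v)^Ty\geq p(w^v)$ for each vertex $v$ with $z^v>\epsilon$.

\medskip\noindent
{\bf Algorithm 2 (dual).} Start with $\cD_0:=\{(w,t)\in W\times\R:t\leq w^T\Gamma(x^{\bar w})\}$, where $\bar w$ is the mean of $z^1,\dots,z^J$. In round $k=0,1,\dots$, compute the \emph{error} $t-p(w)$ of every vertex $(w,t)$ of $\cD_k$, and let $\epsilon_k$ be the largest error. Stop if $\epsilon_k\leq\epsilon$. Otherwise, obtain $\cD_{k+1}$ from $\cD_k$ by adding the \emph{cut} given by $x^w$, that is $t'\leq(w')^T\Gamma(x^w)$, for each vertex $(w,t)$ with error larger than $\epsilon$.

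\medskip
After an algorithm has stopped, we keep its polyhedron and $\epsilon_k$ constant. At termination, the computed points form a finite weak $\epsilon$-solution of \eqref{P} and a finite $\epsilon$-solution of its geometric dual \cite[Theorems 4.9 and 4.14]{lru}. If an algorithm is interrupted after round $k$, the same holds with $\epsilon_k$ in place of $\epsilon$.

\subsection{Main Results}

For Algorithm 2, set $\kappa:=\sqrt{q+1}$ and $F:=1$. For Algorithm 1, let $F$ be the number of nonempty faces of $W$, and let $\kappa\geq1$ be the constant defined in Section~\ref{secprimal}. It depends only on $C$ and $c$, and $\kappa\leq5\sqrt q$ if $C$ is simplicial, for instance if $C=\R^q_+$.

\begin{theorem}\label{upper}
Under Assumption~\ref{ass}, the following holds for both algorithms and every choice of optimal solutions of the scalar problems.
\begin{enumerate}[(a)]
\item For all $\epsilon\geq0$ and $k\geq0$,
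\[
\epsilon_k\leq\epsilon+10^4(q+1)^2\kappa^2R\,\exp\Big(-\frac{k}{32(q+1)}\Big).
\]
\item If $0<\epsilon\leq R$, the algorithm stops after $O\big(q\log(q\kappa R/\epsilon)+qF\big)$ rounds.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{lower}
Let $q\geq2$ and $\epsilon>0$. For each of the two algorithms there is an LVOP satisfying Assumption~\ref{ass}, with $C=\R^q_+$, $c=(1,\dots,1)^T$ and $R=2q^2$, on which the algorithm needs at least
\[
\frac q{16}\,\log\frac1{3q^3\epsilon}
\]
rounds, for every choice of optimal solutions of the scalar problems.
\end{theorem}

Thus, for $C=\R^q_+$ and $\epsilon\to0$, the worst-case number of rounds of either algorithm is $\Theta(q\log(R/\epsilon))$, with constants independent of $q$.

\section{Convergence of the Algorithms}\label{secconv}

In both algorithms, the amount by which a vertex violates a valid cut is an affine function of the cut. The error of the vertex is the maximum of this function. We first work in a setting that retains only this structure.

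\subsection{Cutting Schemes}

Let $d\geq2$ and let $m$ be a linear functional on $\R^d$. Let $S$ be a compact convex subset of the unit ball with $m=1$ on $S$, and let $E\subseteq S$ be finite and nonempty. Denote by $\cL$ the family of subspaces spanned by nonempty subsets of $E$. Choose $\kappa\geq1$ such that
\begin{equation}\label{kappa}
\dist(e,L)\geq1/\kappa\qquad\text{whenever }L\in\cL\text{ or }L=\{0\},\text{ and }e\in E\setminus L .
\end{equation}
For a linear functional $a$ we write $h(a):=\max_{y\in S}a(y)$. Points of $S$ represent cuts, and functionals represent vertices.

\begin{definition}\label{scheme}
A \emph{cutting scheme} with tolerance $\epsilon\geq0$, depth $\gamma\in(0,1]$ and range $R>0$ is a sequence $\A_0,\A_1,\dots$ of nonempty finite sets of linear functionals with $h(a)\leq R$ for $a\in\A_0$ and the following properties.
\begin{enumerate}[(S1)]
\item For every $a'\in\A_{k+1}$ and $y\in S$ there is $a\in\A_k$ with $a(y)\geq a'(y)$.
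\item For every $a\in\A_k$ with $h(a)>\epsilon$ there is $y_a\in S$ such that $a(y_a)\geq\gamma h(a)$, and $a'(y_a)\leq0$ for all $a'\in\A_l$ with $l>k$.
\item For every such $a$ there is a set $E_a\subseteq E$ on which $a\geq-R$ and whose span contains $y_a$ and a maximizer of $a$ over $S$.
\end{enumerate}
We set $\epsilon_k:=\max_{a\in\A_k}h(a)$.
\end{definition}

By (S1), the sequence $\epsilon_k$ is nonincreasing and bounded by $R$. In the proofs of this subsection we scale the functionals so that $R=1$, and we assume $\epsilon<1$, since otherwise there is nothing to prove. For $a\in\A_k$ with $h(a)>\epsilon$ we write
\[
b:=a-\epsilon m ,
\]
and similarly $b'$, $b_j$ for $a'$, $a_j$. Then $b\leq1$ on $S$ and $b\geq-2$ on $E_a$.

For $L\in\cL$, the cone $Q_L:=\cone(S\cap L)$ is closed and pointed and has nonempty interior in $L$. Let $\phi_L$ be its characteristic function. Set $\nu:=2d$ and $\lambda:=32d\kappa$. For $L\in\cL$ of dimension $\ell$ and $y\in\Int Q_L$ with $b(y)>0$, define
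\[
\Psi(b,L,y):=(\nu-\ell)\log b(y)-m(y)-\log\phi_L(y)+\ell\log\lambda .
\]
The \emph{potential} $\Phi(a)$ is the supremum of $\Psi(b,L,y)$ over all such pairs $(L,y)$.

\begin{proposition}\label{bounds}
Let $a\in\A_k$ and $\eta:=h(a)-\epsilon>0$. Then
\[
\nu\log(\eta/2)\leq\Phi(a)\leq2\nu\log\lambda .
\]
The supremum is attained, and every maximizer $(L,y)$ satisfies $m(y)=\nu$ and
\begin{equation}\label{stat}
g_y(z)=m(z)-(\nu-\ell)\,\frac{b(z)}{b(y)}\qquad\text{for all }z\in L .
\end{equation}
\end{proposition}
\begin{proof}
For the lower bound, take $L:=\spn E_a$, a basis $e_1,\dots,e_\ell\in E_a$ of $L$, and a maximizer $y^*\in S\cap L$ of $a$. Put $s:=\eta/(4d)$ and $y:=y^*+s(e_1+\dots+e_\ell)$. Apply Proposition~\ref{cones}(b) $\ell$ times, using \eqref{kappa}, and then part (a). This gives $y\in\Int Q_L$ and $\phi_L(y)\leq(\kappa/s)^\ell$. Moreover, $b(y)\geq\eta-2\ell s\geq\eta/2$ and $m(y)\leq5/4$. As $s\lambda/\kappa=8\eta$, we obtain
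\[
\Psi(b,L,y)\geq(\nu-\ell)\log(\eta/2)-\tfrac54+\ell\log(8\eta)
=\nu\log(\eta/2)+\ell\log16-\tfrac54\geq\nu\log(\eta/2).
\]

For the upper bound, let $L\in\cL$ be arbitrary. We have $\norm y\leq m(y)$ on $Q_L$. Hence $Q_L^+$ contains the unit ball of $L$ centered at the vector that represents $m$ on $L$. This ball has volume at least $d^{-\ell/2}$, and $\xi^Ty\leq2$ on it if $y\in S\cap L$. By homogeneity, $\phi_L(y)\geq e^{-2}d^{-\ell/2}m(y)^{-\ell}$ on $\Int Q_L$. Together with $b(y)\leq m(y)$ this yields
\begin{equation}\label{psiup}
\Psi(b,L,y)\leq\nu\log m(y)-m(y)+2+d\log(\lambda\sqrt d).
\end{equation}
The right-hand side is at most $\nu\log\nu-\nu+2+\nu\log\lambda\leq2\nu\log\lambda$.

By \eqref{psiup}, $\Psi$ tends to $-\infty$ if $m(y)$ tends to $0$ or $\infty$. While $m(y)$ stays in a compact subset of $(0,\infty)$, it also tends to $-\infty$ if $b(y)\to0$ or if $y$ approaches the boundary of $Q_L$. Since $\cL$ is finite, the supremum is attained. Equation \eqref{stat} says that the derivative in $y$ vanishes. Taking $z=y$ in it gives $m(y)=\nu$.
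\end{proof}

The next proposition is the key step.

\begin{proposition}\label{step}
For every $a'\in\A_{k+1}$ with $h(a')>\epsilon$ there is $a\in\A_k$ with $h(a)>\epsilon$ and
\[
\Phi(a)\geq\Phi(a')+\gamma^2/16 .
\]
\end{proposition}
\begin{proof}
Let $(L,y)$ be a maximizer for $\Phi(a')$, and put $\ell:=\dim L$ and $B:=b'(y)$. Then $y/\nu\in S$ and $0<B\leq\nu$. By (S1) there is $a\in\A_k$ with $b(y)\geq B$. In particular, $h(a)\geq\epsilon+B/\nu>\epsilon$.

\emph{Case 1: $E_a\subseteq L$.} Then $z:=y_a$ belongs to $Q_L$. Put $x:=\nu\epsilon/B\geq0$ and $\alpha:=1-\ell/\nu\in[\frac12,1)$. By (S2) we have $b'(z)\leq-\epsilon$ and $b(z)\geq\gamma h(a)-\epsilon$. With \eqref{stat}, applied to $b'$, we obtain
\[
g_y(z)\geq1+\alpha x,\qquad b(z)\geq\frac B\nu\big(\gamma-(1-\gamma)x\big).
\]
Let $t:=\gamma/(4(1+x))$ and $u:=t(\gamma-(1-\gamma)x)$. Then
\[
|u|\leq\gamma/4,\qquad t(1+\alpha x)\leq\gamma/4,\qquad u+tx=\gamma^2/4,
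\]
and $b(y+tz)\geq B(1+u/\nu)>0$. We use Proposition~\ref{cones}(a), together with $\log(1+s)\geq s-s^2$ for $s\geq-\frac12$ and $\log(1+s)\geq s-s^2/2$ for $s\geq0$:
\begin{align*}
\Psi(b,L,y+tz)-\Psi(b',L,y)
&\geq\alpha\nu\log(1+u/\nu)-t+\log\big(1+t(1+\alpha x)\big)\\
&\geq\alpha(u+tx)-\frac{\gamma^2}{16}\Big(\frac1\nu+\frac12\Big)
\geq\frac{\gamma^2}8-\frac{\gamma^2}{16}.
\end{align*}

\emph{Case 2: there is $e\in E_a\setminus L$.} Let $L':=L+\R e\in\cL$ and $t:=B/(4\nu)\leq\frac14$. Then $b(y+te)\geq B-2t=B(1-\frac1{2\nu})$. Proposition~\ref{cones}(b) and \eqref{kappa} give
\begin{align*}
\Psi(b,L',y+te)-\Psi(b',L,y)
&\geq(\nu-\ell-1)\log\Big(1-\frac1{2\nu}\Big)-\log B-t+\log\frac t\kappa+\log\lambda\\
&\geq-\frac54+\log\frac{\lambda}{4\nu\kappa}=\log4-\frac54>\frac1{16}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{rate}
Every cutting scheme satisfies
\[
\epsilon_k\leq\epsilon+2(32d\kappa)^2R\,\exp\Big(-\frac{\gamma^2k}{32d}\Big).
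\]
\end{theorem}
\begin{proof}
Let $\eta:=\epsilon_k-\epsilon>0$. Start with $a\in\A_k$ such that $h(a)=\epsilon_k$ and apply Proposition~\ref{step} $k$ times. By Proposition~\ref{bounds}, $\nu\log(\eta/2)+k\gamma^2/16\leq2\nu\log\lambda$. Solve for $\eta$.
\end{proof}

Theorem~\ref{rate} does not yet give termination. Vertices with error at most $\epsilon$ are not cut off, so $\epsilon_k$ might approach $\epsilon$ from above forever. We exclude this by a second backward construction. The determinant estimate in its last step is a standard tool for linear bandit problems \cite{auer,rvr}.

\begin{theorem}\label{stop}
Consider a cutting scheme with $\gamma=1$ and $0<\epsilon\leq R$ in which at most $F\geq1$ different sets $E_a$ occur. Then $\epsilon_k\leq\epsilon$ for some $k=O\big(d\log(d\kappa R/\epsilon)+dF\big)$.
\end{theorem}
\begin{proof}
Set
\[
\Lambda:=2d\kappa,\qquad r:=4d+2,\qquad N:=rF,\qquad
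\delta:=\frac{\epsilon^2}{2\Lambda^2},\qquad \eta:=\frac{\delta\Lambda}{N^{3/2}} .
\]
By Theorem~\ref{rate}, $\epsilon_{k_0}\leq\epsilon+\eta$ for some $k_0=O(d\log(d\kappa F/\epsilon))$. It suffices to show that $\epsilon_{k_0+N-1}\leq\epsilon$. Suppose that this fails.

We construct $a_j\in\A_{k_0+N-j}$ for $j=1,\dots,N$, with $h(a_j)>\epsilon$ and cuts $y_j:=y_{a_j}$, such that
\begin{equation}\label{avg}
b_j(y_1+\dots+y_j)>0 .
\end{equation}
Since $\gamma=1$, any $a_1$ with $h(a_1)>\epsilon$ will do. Given $a_j$, apply (S1) to the mean of $y_1,\dots,y_j$. This yields $a_{j+1}$ with $b_{j+1}(y_1+\dots+y_j)>0$. Hence $h(a_{j+1})>\epsilon$ and $b_{j+1}(y_{j+1})>0$, which gives \eqref{avg} for $j+1$.

Each $b_j$ is at most $\eta$ on $S$. For $l>j$, the cut $y_l$ comes from an earlier round than $a_j$. Thus \eqref{avg} and (S2) imply
\begin{equation}\label{triangle}
|b_j(y_l)|\leq N\eta\quad\text{for }l\leq j,\qquad\qquad b_j(y_l)\leq-\epsilon\quad\text{for }l>j .
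\end{equation}
Some $r$ of the $a_j$ have the same set $E_{a_j}$. Keep only these and renumber them $1,\dots,r$ in the same order. Then \eqref{triangle} still holds, and all $y_j$ lie in the span $L$ of this set. By \eqref{kappa}, the coefficients of any $y\in L$ in a basis chosen from the set are at most $\kappa\norm y$ in absolute value. Since $|b_j|\leq2$ on this basis, $b_j$ is represented on $L$ by a vector $\beta_j\in L$ with $\norm{\beta_j}\leq\Lambda$.

Consider the operators $M_j:=\delta^2I+\sum_{l\leq j}y_ly_l^T$ on $L$. By \eqref{triangle},
\[
\beta_j^TM_j\beta_j\leq\delta^2\Lambda^2+N^3\eta^2=\delta\epsilon^2,\qquad
\epsilon^2\leq(\beta_j^Ty_{j+1})^2\leq(\beta_j^TM_j\beta_j)\,(y_{j+1}^TM_j^{-1}y_{j+1}).
\]
Therefore $\det M_{j+1}/\det M_j=1+y_{j+1}^TM_j^{-1}y_{j+1}\geq1/\delta$. All eigenvalues of $M_1$ and $M_r$ lie in $[\delta^2,r+1]$. It follows that $\delta^{-(r-1)}\leq((r+1)/\delta^2)^d$, that is, $\delta^{-(2d+1)}\leq(4d+3)^d$. This contradicts $1/\delta\geq8d^2\geq4d+3$.
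\end{proof}

\subsection{Primal Algorithm}\label{secprimal}

\begin{proof}[Proof of Theorem~\ref{upper} for Algorithm 1]
By translating and scaling, we may assume that $0\in\Gamma(\X)$ and $R=1$. Then $-1\leq p\leq0$ on $W$. Let $d:=q+1$, $m(w,\tau):=c^Tw$, and
\[
S:=\{(w,\tau)\in W\times\R:-2\leq\tau\leq p(w)\},\qquad
E:=\{(z^j,-1),(z^j,-2):j=1,\dots,J\}.
\]
Multiply the norm of $\R^d$ by a constant so that its maximum over $W\times[-2,0]$ is $1$. Let $\kappa\geq1$ be the smallest number that satisfies \eqref{kappa}. It depends only on $C$ and $c$.

If $C$ is simplicial, we first change coordinates linearly so that $W$ is the standard simplex. The norm is then divided by $\sqrt5$. A subspace in $\cL$ is either $\R^I\times\R$ for some $I\subseteq\{1,\dots,q\}$, or the hyperplane $\tau+\sum_{i\in I}s_iw_i=0$ in $\R^I\times\R$ with $s_i\in\{1,2\}$. Before the norm is rescaled, a point of $E$ outside such a subspace has distance at least $(4q+1)^{-1/2}$ from it. Hence $\kappa\leq\sqrt{5(4q+1)}\leq5\sqrt q$.

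For a vertex $v$ of $\cP_k$, define $a_v(w,\tau):=\tau-w^Tv$, and let $\A_k$ be the set of these functionals. By \eqref{zv}, $h(a_v)=z^v$. We claim that this is a cutting scheme with depth $1$ and range $3$.

If $v\in\cP_0$, then $(z^j)^T(v+c)\geq0$ for all $j$. So $v+c\in C\subseteq\cP$ and $z^v\leq1$. For $w\in W$, the function $y\mapsto w^Ty$ is bounded below on the pointed polyhedron $\cP_k\supseteq\cP_{k+1}$ and attains its minimum there at a vertex. This is (S1). Property (S2) holds with $y_a:=(w^v,p(w^v))$.

To verify (S3), write $v+z^vc=\Gamma(x^v)+r^v$ with $r^v\in C$, and consider the face
\begin{equation}\label{face}
G_v:=\{w\in W:w^Tr^v=0\}
\end{equation}
of $W$. We have $(w^v)^T\Gamma(x^v)+(w^v)^Tr^v=p(w^v)\leq(w^v)^T\Gamma(x^v)$, so $w^v\in G_v$. Let $E_a$ consist of those $(z^j,\tau)\in E$ with $z^j\in G_v$. Its span contains $G_v\times\R$ and hence the maximizer $y_a$. For $(z^j,\tau)\in E_a$ and $z^v>\epsilon$ we get
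\[
a_v(z^j,\tau)=\tau-(z^j)^T\Gamma(x^v)+z^v\geq-3,
\]
however large $\norm v$ may be. At most $F$ sets $E_a$ occur. The assertions follow from Theorems~\ref{rate} and~\ref{stop}.
\end{proof}

\subsection{Dual Algorithm}

If the functionals are uniformly bounded, a single set $E_a$ suffices. We use a simplex of maximal volume, also known as a barycentric spanner \cite{ak}.

\begin{proposition}\label{bounded}
Let $d\geq2$ and let $S$ be any nonempty compact convex set of dimension less than $d$. Let $\A_k$ be nonempty finite sets of affine functions on $S$ that satisfy (S1) and (S2). Suppose that $h(a)\leq R$ on $\A_0$, and that $a\geq-R$ on $S$ whenever $h(a)>\epsilon$. Then Theorems~\ref{rate} and~\ref{stop} hold with $\kappa=\sqrt d$ and $F=1$.
\end{proposition}
\begin{proof}
Choose a simplex in $S$ of the same dimension as $S$ and of maximal volume. The barycentric coordinates of any $y\in S$ lie in $[-1,1]$, since otherwise replacing a vertex by $y$ would increase the volume. Identify $y$ with its vector of barycentric coordinates, padded with zeros to length $d$ and divided by $\sqrt d$. Then $S$ lies in the unit ball, and affine functions on $S$ become linear. Let $E$ be the set of vertices of the simplex. They are orthogonal and have norm $1/\sqrt d$, so \eqref{kappa} holds with $\kappa=\sqrt d$. Property (S3) holds with $E_a:=E$.
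\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper} for Algorithm 2]
Let $S:=\conv\Gamma(\X)$ and $d:=q+1$. Let $\A_k$ consist of the functions $a(y):=t-w^Ty$, where $(w,t)$ is a vertex of $\cD_k$. Then $h(a)=t-p(w)$. This is at most $R$ on $\A_0$, and $a\geq h(a)-R$ on $S$. For $y\in S$, the function $(w,t)\mapsto t-w^Ty$ attains its maximum over $\cD_k\supseteq\cD_{k+1}$ at a vertex, which is (S1). Property (S2) holds with $y_a:=\Gamma(x^w)$ and $\gamma=1$. Now apply Proposition~\ref{bounded}.
\end{proof}

\subsection{Consequences}

The first corollary does not depend on how the cuts are found. With $\gamma=1$, it replaces the rate $O(k^{-2/(q-1)})$ of \cite{als2} by a linear rate when the batch contains all vertices.

\begin{corollary}\label{general}
Let distances in $\R^q$ be measured in an arbitrary norm. Let $A$ be a nonempty compact convex set and $P_0\supseteq A$ a polytope of diameter at most $R$. Let $P_{k+1}$ be the intersection of $P_k$ with finitely many halfspaces containing $A$. Suppose that each vertex $v$ of $P_k$ with $\dist(v,A)>\epsilon$ has distance at least $\gamma\dist(v,A)$ from one of these halfspaces. Then the Hausdorff distance between $P_k$ and $A$ is at most
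\[
\epsilon+10^4(q+2)^3R\,\exp\Big(-\frac{\gamma^2k}{32(q+2)}\Big).
\]
\end{corollary}
\begin{proof}
Assume $0\in A$ and let $\norm\cdot_*$ be the dual norm. Take $S:=\{(w,\tau):\norm w_*\leq1,\ -R\leq\tau\leq\min_{y\in A}w^Ty\}$, and $a_v(w,\tau):=\tau-w^Tv$ for the vertices $v$ of $P_k$. Then $h(a_v)=\dist(v,A)$ and $|a_v|\leq2R$ on $S$. A halfspace $\{y:w^Ty\geq\tau\}\supseteq A$ with $\norm w_*=1$ that misses $v$ satisfies $(w,\tau)\in S$ and has distance $a_v(w,\tau)$ from $v$. Hence Proposition~\ref{bounded} applies with $d=q+2$ and range $2R$. By convexity, $\dist(\cdot,A)$ attains its maximum over $P_k$ at a vertex.
\end{proof}

Next we turn to exact solutions. In part (b), Algorithm 2 is a form of the dichotomic search used in multiple objective combinatorial optimization.

\begin{corollary}\label{exact}
Let $C=\R^q_+$, $c=(1,\dots,1)^T$ and $\epsilon=0$.
\begin{enumerate}[(a)]
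\item Let \eqref{P} be an LVOP with rational data and bounded feasible set, and suppose that the scalar problems return basic optimal solutions. Then both algorithms stop after a number of rounds that is polynomial in the encoding length of \eqref{P}.
\item Let $\Gamma(\X)$ be replaced by a nonempty set $Y\subseteq\{0,\dots,R\}^q$, where $R\geq1$ is an integer. Then Algorithm 2 finds all vertices of $\conv Y+\R^q_+$ and stops within $O(q^2\log(qR))$ rounds.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Every cut comes from a vertex of $\X$ or of the feasible set of the linear program (D$_2(v)$), and this set does not depend on $v$. So the cuts have polynomial encoding length, uniformly in $k$. The same is then true for the vertices of $\cP_k$ and $\cD_k$ and for their errors, see \cite[Chapter 10]{schrijver}. Hence there is a polynomial $s$ in the encoding length such that we may take $R=2^s$ and every positive error is at least $2^{-s}$. Apply Theorem~\ref{upper}(a).

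(b) The proof for Algorithm 2 used only that $\Gamma(\X)$ is compact. A vertex $(w,t)$ of $\cD_k$ solves a nonsingular system of $q+1$ equations with integer coefficients bounded by $R$. By Cramer's rule, its error is either $0$ or at least $1/((q+1)!\,R^{q+1})$. By Theorem~\ref{upper}(a), $\epsilon_k=0$ for some $k=O(q^2\log(qR))$. Then $\cD_k=\cD$, so the points found generate $\conv Y+\R^q_+$.
\end{proof}

A round may add many similar cuts. The last corollary shows that the linear rate does not depend on them. In the \emph{thinned} algorithms, the vertices of a round are processed one by one. The cut for a vertex with error $z>\epsilon$ is omitted if the vertex violates a cut already added in this round by at least $z/2$. In Algorithm 1, only cuts whose normal lies in the face $G_v$ from \eqref{face} are admitted in this test. The bound on the number of cuts below is the classical one, and its proof is the usual packing argument, compare \cite{dudley,auu2}.

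\begin{corollary}\label{thin}
Let $0<\epsilon\leq R$. Both thinned algorithms reach $\epsilon_k\leq2\epsilon$ after $O(q\log(q\kappa R/\epsilon))$ rounds. They add at most $M(R/\epsilon)^{(q-1)/2}$ cuts in total, where $M$ depends only on $C$ and $c$.
\end{corollary}
\begin{proof}
The proofs of Theorem~\ref{upper} now give cutting schemes of depth $\frac12$, so the first claim follows from Theorem~\ref{rate}.

Let $0\in\Gamma(\X)$ and $R=1$. Suppose that the $j$-th added cut comes from a vertex with error $\zeta_j>\epsilon$. Let $(w_j,s_j)$ be $(w^v,\Gamma(x^v))$ in Algorithm 1 and $(w,\Gamma(x^w))$ in Algorithm 2, so that $w_j^Ts_j=p(w_j)$. Let $l<j$, and in Algorithm 1 suppose that the two vertices have the same face $G_v$. Then the $j$-th vertex violates the $l$-th cut by less than $\zeta_j/2$. This means $w_l^T(s_j-s_l)>\zeta_j/2$ in Algorithm 1 and $w_j^T(s_l-s_j)>\zeta_j/2$ in Algorithm 2. Both expressions are always nonnegative, so $(w_j-w_l)^T(s_l-s_j)>\epsilon/2$.

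Let $\Pi$ be the orthogonal projection onto $c^\perp$. As $w_j-w_l\in c^\perp$,
\[
\norm{\Pi(s_l-w_l)-\Pi(s_j-w_j)}^2\geq4(w_j-w_l)^T(s_l-s_j)>2\epsilon .
\]
The points $\Pi(s_j-w_j)$ lie in a ball of dimension $q-1$ whose radius depends only on $C$ and $c$. Comparing volumes and summing over the faces of $W$ gives the second claim.
\end{proof}

\subsection{Remarks}

1. Theorem~\ref{upper} counts rounds. It does not make the total work logarithmic, since a ball already requires a number of cuts of order $(R/\epsilon)^{(q-1)/2}$.

2. The term $qF$ in Theorem~\ref{upper}(b) does not depend on $\epsilon$, but for Algorithm 1 it can be exponential in $q$. It arises only from the exact stopping test: by part (a), the error is at most $2\epsilon$ after $O(q\log(q\kappa R/\epsilon))$ rounds. We do not know whether this term can be made polynomial.

3. With the `break' of \cite{lru}, one cut is added per vertex enumeration, so Remark 1 rules out a linear rate. The counting argument of Corollary~\ref{thin} still applies and shows that these variants are finite.

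\section{Examples and the Lower Bound}\label{secex}

We construct problems on which only one cut is added in each round and the error falls by a bounded factor every $q$ rounds. Both examples come from one stacked cone. Let $\sigma:=8/q^2$ and consider the recurrence
\begin{equation}\label{rec}
x_{j+1}-x_j=\sigma(x_j+\dots+x_{j-q+1})+x_{j-q+1}-x_{j-q},\qquad j\in\Z .
\end{equation}
A solution is determined by any $q+1$ consecutive values. The set of solutions is invariant under shifts and under $j\mapsto-j$. By induction, a solution with $0\leq x_{-q}\leq\dots\leq x_0$ is nondecreasing for $j\geq-q$.

Let $\mu$ be the solution with $\mu_0=1$ and $\mu_{-1}=\dots=\mu_{-q}=0$. Then $\mu_{-q-1}=-1$, and symmetry gives
\begin{equation}\label{sym}
\mu_{-q-1-j}=-\mu_j .
\end{equation}
Let $y_{-q},\dots,y_0$ be a basis of $\R^{q+1}$, and extend it to a vector-valued solution of \eqref{rec}. Any $q+1$ consecutive vectors form a basis, and
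\begin{equation}\label{expand}
y_{k+j}=\sum_{i=0}^qA_i(j)\,y_{k-i}
\end{equation}
with coefficients that do not depend on $k$. Put $T(j):=A_1(j)+\dots+A_q(j)$.

\begin{proposition}\label{coeff}
We have $A_0(j)=\mu_j$ and $A_q(j)=-\mu_{j-1}$. For $j\geq1$ and $1\leq i\leq q-1$,
\[
\sigma\mu_{j-1}\leq A_i(j)\leq5\mu_j,\qquad 0<T(j)\leq4\mu_j,\qquad 1\leq\mu_j\leq q\,e^{8j/q}.
\]
\end{proposition}
\begin{proof}
Each $A_i$ solves \eqref{rec}, and the first two identities follow by comparing initial values. Write \eqref{rec} as $x_{j+1}=\sum_{i=0}^q\alpha_ix_{j-i}$. Using \eqref{expand} for $k$ and $k+1$, we get $A_i(j+1)=\alpha_i\mu_j+A_{i+1}(j)$ for $i<q$. Consequently, for $1\leq i\leq q-1$,
\[
A_i(j)=\sigma\sum_{l=1}^{q-i}\mu_{j-l}+\mu_{j-q+i}-\mu_{j-q+i-1},\qquad
T(j)=\sigma\sum_{l=1}^{q-1}(q-l)\mu_{j-l}-\mu_{j-q}.
\]
The bounds on $A_i$ and $T$ follow since $\mu$ is nondecreasing from index $-q$ on, $\sigma q\leq4$, and $2\leq\sigma q(q-1)/2\leq4$.

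Let $\beta:=1+8/q$ and $\Delta_j:=\mu_j-\mu_{j-1}$. We show by induction that $\Delta_j\leq\beta^j$ for $j>-q$. This is clear for $j\leq0$. If it holds up to some $j\geq0$, then $\mu_j\leq\beta^{j+1}/(\beta-1)$ and $\mu_0+\dots+\mu_j\leq\beta^{j+2}/(\beta-1)^2$. So \eqref{rec} gives
\[
\Delta_{j+1}\leq\beta^{j+1}\big(\beta/8+\beta^{-q}\big)\leq\beta^{j+1}\big(\tfrac58+\tfrac19\big)\leq\beta^{j+1}.
\]
Finally, $\mu_j\leq\beta^{j+1}/(\beta-1)\leq q\beta^j\leq qe^{8j/q}$.
\end{proof}

For $k\geq0$, let $Q_k:=\cone\{y_{-q},\dots,y_k\}$. This cone is pointed, because the functional that equals $1$ on the initial basis is at least $1$ on all its generators. Let $f_k$ be the linear functional with $f_k(y_j)=\mu_{j-k-1}$ for all $j\in\Z$. It vanishes on $y_{k-q+1},\dots,y_k$ and satisfies $f_k(y_{k-q})=-1$ and $f_k(y_{k+1})=1$.

\begin{proposition}\label{stack}
Let $k\geq0$.
\begin{enumerate}[(a)]
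\item The inequality $f_k\leq0$ defines the facet $\cone\{y_{k-q+1},\dots,y_k\}$ of $Q_k$. All other facet inequalities of $Q_k$ are strictly satisfied by every $y_j$ with $j>k$.
\item Let $m$ be a linear functional whose values $m_j:=m(y_j)$ satisfy $0\leq m_{-q}\leq\dots\leq m_0$ and $m_0>0$. Then $f_k(y_j)/m_j<1/m_{k+1}$ for all $j>k+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Consider the simplicial cone $\Sigma_k:=\cone\{y_{k-q},\dots,y_k\}$. Its facet opposite to $y_{k-q}$ is given by $f_k\leq0$. By \eqref{expand} and Proposition~\ref{coeff}, all later $y_j$ strictly satisfy its other facet inequalities. This proves the claim for $k=0$.

Suppose that the claim holds for $k-1$. Then $y_k$ violates $f_{k-1}\leq0$ and strictly satisfies the other facet inequalities of $Q_{k-1}$. By the beneath-beyond theorem \cite[Theorem 5.2.1]{gruenbaum}, the facets of $Q_k$ are these other facets of $Q_{k-1}$ together with the facets of $\Sigma_k$ that contain $y_k$. The claim for $k$ follows.

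(b) Let $l:=j-k-1\geq1$, so that $f_k(y_j)=\mu_l$. By \eqref{expand},
\[
m_j-\mu_l\,m_{k+1}=T(l)\,m_{k+1-q}+\sum_{i=1}^{q-1}A_i(l)\,(m_{k+1-i}-m_{k+1-q}).
\]
The sequence $(m_j)_{j\geq-q}$ is nonnegative and nondecreasing, so all terms on the right are nonnegative. Since $m_k>0$, the first term or the term with $i=1$ is positive.
\end{proof}

In both examples, $N\geq q$ is an integer, $C=\R^q_+$, $c=(1,\dots,1)^T$ and $\Gamma$ is the identity. The unit vectors of $\R^q$ are $e^1,\dots,e^q$.

\begin{example}\label{exdual}
(Dual algorithm.) Choose $y_0:=(0,1)$ and $y_{-i}:=(e^i,0)$ for $i=1,\dots,q$. Let $m$ be the last coordinate. Then $y_j=\mu_j(Y_j,1)$ for $j\geq0$, where $Y_j:=(A_1(j),\dots,A_q(j))^T/\mu_j$. The polytope $\X:=\conv\{Y_0,\dots,Y_N\}$ has nonempty interior, and each coordinate varies by at most $5$ on it. Since $T(j)>0$ for $j\geq1$, the initial weighted sum problem has the unique solution $Y_0=0$.

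Suppose that $k<N$ and that $\cD_k$ is defined by the cuts $Y_0,\dots,Y_k$. Its vertices $(w,t)$ correspond to the facet inequalities $ts-w^Ty\leq0$ of $Q_k$, in coordinates $(y,s)$, other than $s\geq0$. By Proposition~\ref{stack}(a), all of these vertices have error $0$, except the one with $f_k(y,s)=\rho\,(ts-w^Ty)$. Here, by \eqref{sym},
\[
\rho=-f_k(c,0)=\mu_{k-q+1}+\dots+\mu_k\in(0,q\mu_k].
\]
By Proposition~\ref{stack}(b), the weighted sum problem for this vertex has the unique solution $Y_{k+1}$. Hence
\[
\epsilon_k=\frac1{\rho\,\mu_{k+1}}\geq q^{-3}e^{-16(k+1)/q}.
\]
If $\epsilon_k>\epsilon$, then $\cD_{k+1}$ is defined by the cuts $Y_0,\dots,Y_{k+1}$.
\end{example}

\begin{example}\label{exprimal}
(Primal algorithm.) Choose $y_{-q}:=(0,-1)$ and $y_{-i}:=(e^{i+1},0)$ for $i=0,\dots,q-1$. Let $m(w,\tau):=c^Tw$. For $j\geq1$ we have $y_j=(w_j,\mu_{j-1})$ with $w_j:=(A_0(j),\dots,A_{q-1}(j))^T$, and $m_j=\mu_j+T(j)+\mu_{j-1}\leq6\mu_j$. Let
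\[
\X:=\{v\in[0,q^2]^q:w_j^Tv\geq\mu_{j-1},\ j=1,\dots,N\}.
\]
Every entry of $w_j$ is at least $\min\{1,\sigma\}\mu_{j-1}$. So any $v\geq0$ with some coordinate at least $q^2$ satisfies all $N$ inequalities strictly. It follows that $\X$ has nonempty interior, that $\cP=\{v\geq0:w_j^Tv\geq\mu_{j-1},\ j=1,\dots,N\}$, and that $\cP_0=\R^q_+$. By Farkas' lemma, $\cD=Q_N\cap\{m=1\}$.

Suppose that $k<N$ and that $\cP_k$ is defined by $v\geq0$ and the first $k$ inequalities. Its vertices $v$ correspond to the facet inequalities of $Q_k$ of the form $\tau-w^Tv\leq0$. By Proposition~\ref{stack}(a), all of these vertices lie in $\cP$, except the one with $f_k(w,\tau)=\rho\,(\tau-w^Tv)$. Here $\rho=-f_k(y_{-q})=\mu_k$ by \eqref{sym}. By Proposition~\ref{stack}(b), the unique maximizer of $f_k$ over $\cD$ is $y_{k+1}/m_{k+1}$. Hence
\[
\epsilon_k=\frac1{\mu_k\,m_{k+1}}\geq\frac1{6q^2}\,e^{-16(k+1)/q}.
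\]
If $\epsilon_k>\epsilon$, the only cut added in round $k$ is the $(k+1)$-st inequality.
\end{example}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $k^*:=\frac q{16}\log\frac1{3q^3\epsilon}$ and choose $N\geq\max\{q,k^*\}$. Examples~\ref{exdual} and~\ref{exprimal} both admit $R=2q^2$. In either example, induction on $k$ shows that
\[
\epsilon_k\geq\frac1{3q^3}\,e^{-16(k+1)/q}>\epsilon\qquad\text{whenever }k+1<k^* .
\]
So the algorithm performs at least $k^*$ rounds.
\end{proof}

\end{document}
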